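\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{An elementary proof of the phase transition\\ in the oriented percolation game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sep\'ulveda and Ziliotto introduced a zero-sum game on a percolation configuration of $\Z^2$ and proved that its value is $1$ exactly when $p\ge p_c$, where $p_c$ is the critical parameter of oriented percolation. At $p=p_c$, their proof rests on the box-crossing theorem of Duminil-Copin, Tassion and Teixeira. We give a short proof in which that theorem is replaced by counting and Kolmogorov's zero--one law. One strategy covers all $p\ge p_c$, and the argument does not require knowing beforehand that the value exists or is constant.
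\end{abstract}

\section{Introduction}

In oriented percolation, a model that goes back to \cite{BH57}, the edges of the tilted square lattice are open independently with probability $p$, and one looks for open paths that always move upwards. Infinite paths of this kind exist when $p$ is above a critical parameter $p_c$. They do not exist below $p_c$, nor at $p_c$ itself \cite{Dur84,BG90}.

Sep\'ulveda and Ziliotto \cite{SZ24} showed that $p_c$ is also the threshold of a game in which a token may move both up and down. The aim of this paper is to give an elementary proof of their theorem.

\subsection{Results}

The game is played on a configuration known to both players. At each stage, Player~1 decides whether the token goes up or down, and Player~2 then decides whether it goes left or right. Player~1 pays $1$ each time the token crosses an open edge, and the total cost is the limit superior of the average payment. The main result of \cite{SZ24}, Theorem~5.1 there, states that the value $v_p$ of this game satisfies
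\[
v_p=1\quad\Longleftrightarrow\quad p\ge p_c .
\]
We prove this as Theorem~\ref{t.main}, by giving in each regime a strategy that works from every starting vertex.

The difficulty is at $p=p_c$, where Player~2 has no infinite open path to follow. The proof in \cite{SZ24} uses the fact that critical boxes of height $n$ and width $n^{1-\varepsilon}$ are crossed vertically with probability bounded from below. This is a theorem of \cite{DTT18}, and it requires a Russo--Seymour--Welsh theory for oriented percolation. The proof in \cite{SZ24} also uses the existence of bi-infinite open paths above $p_c$, and the fact that the value does not depend on the starting vertex. We use none of these three results. The only percolation theorem we need is the classical exponential decay below $p_c$. As in \cite{SZ24}, it serves only for Player~1's strategy, and we include its short proof.

Several ingredients come from earlier work. From \cite{SZ24} we keep Player~1's strategy, the block counting used to analyze it, and the idea that Player~2 should travel from one open path to a longer one. The lower bound on the density of closed edges along subcritical paths is also part of Zhang's study of directed first passage percolation \cite{Zha08}. Deducing crossing estimates at $p_c$ from a finite-size criterion is a classical step; see for instance \cite[Section~3]{DTT18}. Our use of a zero--one law was suggested by Tanny's theorem \cite{Tan74} that $\limsup X_n/n$ is $0$ or $\infty$ for a nonnegative stationary sequence, although we do not invoke that theorem. Finally, Gonz\'alez Garc\'ia and Vigeral \cite{GV26} recently characterized $p_c$ through a one-player oriented problem, where no opponent can reverse the direction of the token.

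\subsection{Overview of the proofs}

Let $q_n$ be the probability that a given horizontal segment of length $2n$ contains the midpoint of an open vertical path of height $2n$. If $q_n<1/36$ for some $n$, a block count shows that every upward path has a positive density of closed edges, so Player~1 keeps the cost below $1$ by always going up. Since the condition $q_n<1/36$ is open in $p$, the same count shows that $q_n\ge 1/36$ for all $n$ when $p\ge p_c$.

The main observation is that this crude bound is enough for Player~2. Cut the segment into $k$ equal pieces. By the union bound, each piece contains such a midpoint with probability at least $1/(36k)$. This probability is small, but it does not depend on the scale. By Kolmogorov's zero--one law there are therefore, almost surely, infinitely many scales at which some open path is about $k$ times longer than its distance to the token. Player~2 walks to such a path and stays on it, which brings the average cost to $1-O(1/k)$. She then starts again with a larger $k$. As the total cost is a limit superior, she is free to skip all other scales.

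Section~\ref{s.prelim} proves the two percolation lemmas, Section~\ref{s.game} defines the game, and Section~\ref{s.main} proves the theorem. Section~\ref{s.constant}, which that proof does not use, shows directly that the value exists and is constant. Section~\ref{s.persp} lists two questions, and the appendix recalls the proof of exponential decay.

\section{Preliminary estimates on oriented percolation}\label{s.prelim}

Let $\LL=\{(x,y)\in\Z^2: x+y\text{ is even}\}$, with an edge joining $(x,y)$ to each of $(x\pm1,y+1)$. Under $\P_p$, the edges are independently open with probability $p$ and closed otherwise. A \emph{vertical path} over an interval $J$ of integers is a function $f:J\to\Z$ such that $(f(y),y)\in\LL$ and $|f(y+1)-f(y)|=1$. We identify $f$ with its graph, and call it \emph{open} if all its edges are open.

Let $\theta_n(p)$ be the probability that there is an open vertical path $f$ over $[0,n]$ with $f(0)=0$. Then $\theta(p)=\lim_n\theta_n(p)$ is the probability that there is such a path over $[0,\infty)$, and
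\[
p_c=\sup\{p\in[0,1]:\theta(p)=0\}.
\]
The following result is classical; see \cite[Section~7]{Dur84} or Appendix~\ref{s.appendix}.

\begin{theorem}\label{t.decay}
If $p<p_c$, then $\theta_n(p)$ tends to $0$ exponentially fast in $n$.
\end{theorem}

For $n\ge1$ and an interval $I$, define
\[
A_n(I)=\{\text{there is an open vertical path $f$ over $[-n,n]$ with $f(0)\in I$}\},
\]
and set $q_n(p)=\P_p\big(A_n([0,2n))\big)$. Our first lemma is a finite-size criterion.

\begin{lemma}\label{l.blocks}
Suppose that $q_n(p)<1/36$ for some $n\ge1$. Then:
\begin{enumerate}
\item[(a)] almost surely, along every vertical path $f$ over $[0,\infty)$ with $f(0)=0$, the open edges have upper density at most $1-1/(4n)$;
\item[(b)] $p<p_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\Z$ and $i\ge1$, say that $(j,i)$ is \emph{crossed} if the translate of the event $A_n([0,2n))$ by $(2nj,2ni)$ occurs. This has probability $q_n(p)$ and depends only on the edges between heights $(2i-1)n$ and $(2i+1)n$. Hence pairs with distinct values of $i$ are crossed independently.

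Given a path $f$ as in (a), put $j_i=\lfloor f(2ni)/(2n)\rfloor$. Then $j_0=0$ and $|j_i-j_{i-1}|\le1$, so there are at most $3^N$ possible sequences $(j_1,\dots,j_N)$. The probability that, for one of them, at least $N/2$ of the pairs $(j_i,i)$ are crossed is at most
\[
3^N\,2^N\,q_n(p)^{N/2}=\big(36\,q_n(p)\big)^{N/2},
\]
which is summable in $N$. If $(j_i,i)$ is not crossed, then $f$ has a closed edge between heights $(2i-1)n$ and $(2i+1)n$. So, by the Borel--Cantelli lemma, almost surely for all large $N$, every $f$ has at least $N/2$ closed edges among its first $(2N+1)n$ edges. This gives (a).

Since $q_n$ is a polynomial in $p$ and $q_n(1)=1$, there is $p'\in(p,1)$ with $q_n(p')<1/36$. Applying (a) at $p'$ gives $\theta(p')=0$, so $p<p'\le p_c$.
\end{proof}

The second lemma supplies the paths that Player~2 will use. Given $p<1$, fix an integer $C\ge4$ such that $C^4p^C<1$. For integers $k\ge C$ and $m\ge1$, let $D_{k,m}$ be the event that there is an open vertical path $f$ over $[-km,km]$ with
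\begin{equation}\label{e.D}
f(0)\ge 2m\qquad\text{and}\qquad f(y)\le Cm\quad\text{for all }|y|\le Cm.
\end{equation}
The second condition will prevent Player~1 from avoiding $f$ by running parallel to it along a diagonal.

\begin{lemma}\label{l.paths}
Let $p_c\le p<1$. Almost surely, for every $k\ge C$, the event $D_{k,m}$ occurs for infinitely many $m$.
\end{lemma}

\begin{proof}
Fix $k\ge C$. By Lemma~\ref{l.blocks}(b), $q_{km}(p)\ge1/36$ for every $m$. The interval $[0,2km)$ is the union of $k$ translates of $[2m,4m)$ by even integers, so
\[
\P_p\big(A_{km}([2m,4m))\big)\ge\frac1{36k}.
\]

Suppose that a path $f$ realizes $A_{km}([2m,4m))$ but violates \eqref{e.D}. Then $f(0)<4m$ and $f(y)>Cm$ for some $|y|\le Cm$. Follow $f$ for $Cm$ steps from height $0$, in the direction of $y$. More than $Cm-4m$ of these steps go right, so fewer than $4m$ go left. There are $m$ possible starting points and two directions. Hence an open path of this kind exists with probability at most
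\[
2m\,p^{Cm}\sum_{j\le4m}\binom{Cm}{j}\;\le\;2m\,p^{Cm}\Big(\frac{\mathrm e\,C}{4}\Big)^{4m}\;\le\;2m\,(C^4p^C)^m,
\]
which tends to $0$ as $m\to\infty$. It follows that
\[
\P_p(D_{k,m}\text{ occurs for infinitely many }m)\;\ge\;\limsup_{m\to\infty}\P_p(D_{k,m})\;\ge\;\frac1{36k}.
\]

A vertical path with $f(0)\ge2m$ satisfies $f(y)+|y|\ge2m$ for all $y$. So $D_{k,m}$ does not depend on the edges in $\{|x|+|y|<2m\}$, and the event on the left is a tail event. By Kolmogorov's zero--one law, its probability is $1$.
\end{proof}

\section{The game}\label{s.game}

Fix a configuration, and set $c(e)=1$ if the edge $e$ is open and $c(e)=0$ otherwise. In the game $\Gamma(z)$, a token starts at $z\in\LL$. At each stage, Player~1 announces $T$ (top) or $B$ (bottom), and Player~2 answers $L$ (left) or $R$ (right). The token then moves to the neighbor designated by the two choices. A \emph{strategy} chooses a player's action as a function of all earlier actions, and may depend on the configuration. If strategies $\sigma$ of Player~1 and $\tau$ of Player~2 make the token cross the edges $e_1,e_2,\dots$, the total cost is
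\[
\gamma(z,\sigma,\tau)=\limsup_{t\to\infty}\frac1t\sum_{s=1}^t c(e_s).
\]
Player~1 \emph{guarantees} $w$ if he has a strategy $\sigma$ with $\gamma(z,\sigma,\tau)\le w$ for all $\tau$. Player~2 \emph{guarantees} $w$ if she has a strategy $\tau$ with $\gamma(z,\sigma,\tau)\ge w$ for all $\sigma$. The \emph{value} of $\Gamma(z)$ is the common value of $\inf_\sigma\sup_\tau\gamma$ and $\sup_\tau\inf_\sigma\gamma$, when these are equal.

\section{Transition of the value at $p_c$}\label{s.main}

We can now prove the main theorem.

\begin{theorem}\label{t.main}
Let $p\in[0,1]$.
\begin{enumerate}
\item If $p<p_c$, there is a constant $\delta>0$ such that almost surely, for every $z\in\LL$, Player~1 guarantees $1-\delta$ in $\Gamma(z)$.
\item If $p\ge p_c$, then almost surely, for every $z\in\LL$, Player~2 guarantees $1$ in $\Gamma(z)$.
\end{enumerate}
In particular, the value equals $1$ if and only if $p\ge p_c$.
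\end{theorem}

\begin{proof}
Since $\LL$ is countable and $\P_p$ is translation invariant, the almost sure conclusions of Lemmas~\ref{l.blocks} and~\ref{l.paths} hold simultaneously for every choice of a vertex of $\LL$ as the origin.

\paragraph{Case 1: $p<p_c$.}
By the union bound and Theorem~\ref{t.decay}, $q_n(p)\le n\,\theta_n(p)<1/36$ for some $n$. If Player~1 always plays $T$, the token follows a vertical path upwards. By Lemma~\ref{l.blocks}(a), the total cost is then at most $1-1/(4n)$.

\paragraph{Case 2: $p\ge p_c$.}
If $p=1$, all edges are open, so assume $p<1$. Player~2 plays in rounds, numbered $k=C,C+1,\dots$ Suppose that $t$ stages have been played when round $k$ begins, and place the origin at the current position of the token. By Lemma~\ref{l.paths}, she can choose $m>t$ and a path $f$ realizing $D_{k,m}$. The round lasts $km$ stages. During the round, she plays $R$ until the token is on $f$, and from then on she keeps it on $f$.

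The token reaches $f$ within $Cm$ stages. Indeed, after $s$ stages in which she plays $R$, it is at a vertex $(s,y_s)$ with $|y_s|\le s$. The gap $g_s=f(y_s)-s$ is even, starts at $f(0)>0$, and changes by $0$ or $-2$ at each stage. If she played $R$ for $Cm$ stages, \eqref{e.D} would give $g_{Cm}\le0$. So $g_s=0$ for some $s\le Cm$.

She can then keep the token on $f$. Before each stage of the round its height $y$ satisfies $|y|<km$. She can therefore answer $T$ by moving to $(f(y+1),y+1)$, and $B$ by moving to $(f(y-1),y-1)$.

Whatever Player~1 does, the token thus crosses an open edge in at least $(k-C)m$ stages of the round. At the end of the round, the average cost since the start of the game is at least
\[
\frac{(k-C)m}{t+km}\ge\frac{k-C}{k+1}.
\]
This tends to $1$ as $k\to\infty$, so the total cost is $1$.
\end{proof}

\section{The value is a constant}\label{s.constant}

The notation $v_p$ presupposes that the value exists and depends only on $p$. Theorem~\ref{t.main} does not need this fact, which is proved in \cite[Proposition~3.1 and Theorem~4.1]{SZ24} using a general theorem on stochastic games. For completeness we give a direct proof. It combines the path-intersection idea of \cite{SZ24} with the standard reduction of mean-payoff games to energy games \cite{BFLMS08,BCDGR11}.

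\begin{theorem}\label{t.constant}
For each $p$ there is a number $v_p\in[0,1]$ such that almost surely, for every $z\in\LL$, the game $\Gamma(z)$ has value $v_p$.
\end{theorem}

\begin{proof}
Fix a rational $a$, and write $S_t=\sum_{s=1}^t(c(e_s)-a)$. Let $M_n(z)$ be the value of the $n$-stage game started at $z$ in which Player~1 pays $\max_{0\le t\le n}S_t$. It depends on finitely many edges and is nondecreasing in $n$. Backward induction, followed by the limit $n\to\infty$, shows that $M=\lim_nM_n\in[0,\infty]$ satisfies
\begin{equation}\label{e.M}
M(z)=\max\Big\{0,\ \min_{i=\pm1}\ \max_{z'=z+(\pm1,i)}\big[c(zz')-a+M(z')\big]\Big\}.
\end{equation}
Let $W_a=\{z:M(z)<\infty\}$. By \eqref{e.M}, a vertex is in $W_a$ if and only if both its upper neighbors or both its lower neighbors are in $W_a$.

We claim that $\P_p(0\in W_a)$ is $0$ or $1$. Suppose not. Every nonzero translation of $\LL$ is ergodic, so almost surely every horizontal or diagonal half-line of $\LL$ meets both $W_a$ and its complement. Choose $z\notin W_a$, and $z'\in W_a$ at the same height and to the left of $z$. Each vertex outside $W_a$ has an upper and a lower neighbor outside $W_a$, so $z$ lies on a vertical path $f$ over $\Z$ that avoids $W_a$. Each vertex of $W_a$ has a right neighbor in $W_a$, so there is an infinite path $(x_s,y_s)_{s\ge0}$ in $W_a$ that starts at $z'$ and always steps to the right. The gap $f(y_s)-x_s$ is even, starts positive, changes by $0$ or $-2$ at each step, and never vanishes. It is therefore eventually constant. But it drops by $2$ between $s$ and $s+2$ whenever $y_{s+2}=y_s$. So the path eventually follows a diagonal half-line, which is then contained in $W_a$. This contradiction proves the claim.

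The set $W_a$ increases with $a$, equals $\LL$ for $a\ge1$, and is empty for $a<0$. Hence there is $v_p\in[0,1]$ such that, almost surely, $W_a=\LL$ for all rational $a>v_p$ and $W_a=\emptyset$ for all rational $a<v_p$. If $a>v_p$, Player~1 always chooses a minimizing $i$ in \eqref{e.M}. This keeps $S_t\le M(z)$ for all $t$, so he guarantees $a$. If $a<v_p$, then at every vertex $M_n\ge1$ for some $n$, so from any position Player~2 can force the sum $S_t$ to increase by at least $1$ in finitely many stages. Repeating this makes $S_t$ positive infinitely often, so she guarantees $a$. Letting $a$ tend to $v_p$ from each side completes the proof.
\end{proof}

\section{Perspectives}\label{s.persp}

We end with two questions that our argument does not answer.
\begin{itemize}
\item Our strategy for Player~2 brings the average cost close to $1$ along a subsequence of stages, which is what the definition of the game requires. The estimates of \cite{DTT18} provide open paths at all large scales, and so also handle the variant of the game defined with a limit inferior. Is there an equally elementary proof for that variant?
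\item It is also shown in \cite{SZ24}, again using \cite{DTT18}, that $p\mapsto v_p$ is continuous at $p_c$. Can this separate result be obtained without the box-crossing theorem?
\end{itemize}

\appendix
\section{Exponential decay below $p_c$}\label{s.appendix}

The argument below is that of Duminil-Copin and Tassion \cite{DT16}, written for oriented paths.

\begin{proof}[Proof of Theorem~\ref{t.decay}]
For a finite set $S\subset\LL$ containing $0$, let
\[
\varphi_p(S)=\sum_{(u,w)}\P_p(0\to u\text{ in }S).
\]
The sum is over the pairs in which $u\in S$ and $w\notin S$ is an upper neighbor of $u$, and $0\to u$ in $S$ means that an open upward path inside $S$ joins $0$ to $u$.

Suppose first that $\varphi_p(S)<1$ for some $S$, and choose $\ell$ larger than all heights in $S$. Split an open upward path from $0$ to height $n+\ell$ at its first edge $uw$ leaving $S$. The part before $u$ and the part after $w$ lie in disjoint horizontal strips, and the second part has at least $n$ edges. Hence $\theta_{n+\ell}(p)\le\varphi_p(S)\,\theta_n(p)$, which gives exponential decay.

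Otherwise, by monotonicity, $\varphi_r(S)\ge1$ for all $S$ and all $r\ge p$. Let $\mathcal S$ be the set of vertices of $\Lambda=\{(x,y)\in\LL:|x|\le y<n\}$ that are not joined to height $n$ by an open upward path. The event $\{\mathcal S=S\}$ says that every edge going up from $S$ to its complement is closed, and that every vertex of $\Lambda\setminus S$ is joined to height $n$ by an open upward path avoiding $S$. It is therefore independent of the edges with both ends in $S$. On this event, if $0\to u$ in $S$ and $w\notin S$ is an upper neighbor of $u$, the edge $uw$ is pivotal for joining $0$ to height $n$. Russo's formula gives, for $p<r<1$,
\[
\theta_n'(r)\ge\sum_{S\ni0}\P_r(\mathcal S=S)\,\varphi_r(S)\ge\P_r(0\in\mathcal S)=1-\theta_n(r).
\]
Integrating and letting $n\to\infty$, we get $\theta(r)\ge1-\mathrm e^{-(r-p)}>0$ for all $r\in(p,1]$. Thus $p\ge p_c$, contrary to the hypothesis.
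\end{proof}

\end{document}
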